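\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[width=16.5cm,height=23cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MHH}{\mathbf{MHH}}
\newcommand{\THH}{\mathbf{THH}}
\newcommand{\SH}{\mathscr{SH}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lift}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hochschild homology of mod-$p$ motivic cohomology\\ via exact differential forms}
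\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dundas, Hill, Ormsby and {\O}stv{\ae}r determined the coefficient ring of the Hochschild homology of mod-$p$ motivic cohomology over an algebraically closed field. We give a shorter proof, which uses no localization or quotient of a ring spectrum. The torsion generators correspond to exact forms in a divided power de Rham complex. Their products are governed by quadratic relations among exact one-forms, and a count of degrees shows that these relations hold in homotopy.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $F$ of characteristic different from $p$. Let $\M=\M\FF_p$ be the commutative ring spectrum in $\SH(F)$ that represents mod-$p$ motivic cohomology. Its motivic Hochschild homology is
\[
\MHH(\FF_p)=\M\wedge_{\M\wedge\M^{\mathrm{op}}}\M\simeq S^1\otimes\M .
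\]
The aim of this paper is to simplify the calculation of the bigraded homotopy ring $\MHH_\star(\FF_p)$ made in \cite{DHOO}.

Call a pair $(S,f)$ \emph{admissible} if $f\colon\NN\to\NN$ has finite non-empty support and $S\subset\supp f$ omits the least element of $\supp f$.

\begin{theorem}[Dundas--Hill--Ormsby--{\O}stv{\ae}r]\label{thm:main}
There is an isomorphism of bigraded algebras
\[
\MHH_\star(\FF_p)\cong\FF_p[\tau,\mu_i,\x_{S,f}]_{i\in\NN,\ (S,f)\ \mathrm{admissible}}/\mathcal I ,
\]
where the brackets denote the free graded commutative algebra and $\mathcal I$ is generated by
\[
\mu_i^p-\tau^{p-1}\mu_{i+1},\qquad
\tau^{p-1}\x_{S,f},\qquad
\x_{S,f}\,\x_{T,g}-\sum_u\epsilon_u\,\x_{S\cup T\cup\{u\},f+g}.
\]
The sum runs over the $u\in\supp(f+g)\setminus(S\cup T)$ other than $\min\supp(f+g)$, and $\epsilon_u\in\FF_p$ is as in Definition~\ref{def:eps}. The bidegrees are $|\tau|=(0,-1)$, $|\mu_i|=(2p^i,p^i-1)$ and
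\[
|\x_{S,f}|=(|S|+1)(-1,p-1)+p\sum_j f(j)(2p^j,p^j-1).
\]
\end{theorem}

For odd $p$ the coefficients $\epsilon_u$ carry signs that are missing from the arXiv version of \cite{DHOO}. They are forced by graded commutativity; see Remark~\ref{rem:signs}. Our construction of the classes $\x_{S,f}$ also shows that those with $S\neq\emptyset$ are redundant.

\begin{corollary}\label{cor:gens}
The algebra $\MHH_\star(\FF_p)$ is generated by $\tau$, the $\mu_i$ and the $\x_{\emptyset,f}$.
\end{corollary}

The proof in \cite{DHOO} runs three motivic Tor spectral sequences: one with $\tau$ inverted, one modulo $\tau^{p-1}$, and the integral one. It then assembles the answer through a Bockstein analysis and a pullback square, separately for even and odd primes. On the way it needs $E_\infty$ structures on $\M[\tau^{-1}]$ and $\M/\tau^{p-1}$, Dyer--Lashof operations for motivic ring spectra, rigidity, and Betti realization. Mocchetti \cite{Mo1,Mo2} recomputed the inverted and reduced rings with a spectral sequence of Greenlees type, and refers to \cite{DHOO} for the passage to the integral ring. Bachmann, Burklund, Dundas and {\O}stv{\ae}r \cite{BBDO} use the same division into two parts for a different object, the tensor of $\M\FF_2$ with $\mathbb G_m$ in normed spectra.

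We use only the integral spectral sequence and its topological counterpart, and none of the other tools just listed. The calculations we quote are also the starting point of \cite{DHOO}: the dual motivic Steenrod algebra, and classical formulas for Dyer--Lashof operations. Section~\ref{sec:prelim} collects these, and Section~\ref{sec:calc} proves the theorem in three steps.
\begin{enumerate}
\item[Step 1] Proposition~\ref{prop:Ep} describes the $E^p$ page in terms of exact forms in a divided power de Rham complex.
\item[Step 2] Lemma~\ref{lem:key} says that, in weights divisible by $p-1$ and Chow degrees at most $0$, there are no odd classes and no torsion classes. This rules out all further differentials.
\item[Step 3] Exact one-forms have Chow degree $1$, so the error in lifting a quadratic relation among them is a torsion class of Chow degree at most $0$. It vanishes by Step~2, and Lemma~\ref{lem:products} derives all products of the $\x_{S,f}$ formally.
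\end{enumerate}

The simplification lies mainly in Steps 2 and 3. The spectral sequence, its $E^p$ page, the basis of exact forms (there called Bockstein boundaries) and the Chow degree all appear in \cite{DHOO}, where the Chow degree is applied modulo $\tau^{p-1}$. The two topological Lemmas~\ref{lem:toprel} and~\ref{lem:topdiff} go back to B\"okstedt \cite{Bo}, and we include their standard proofs. The idea of importing the differential from topology occurs in \cite[Remark 3.2]{DHOO}, by way of Betti realization. We import it through the classifying space of the group of order $p$, a familiar means of comparing motivic and classical operations; see \cite{BJ}.

\subsection{Notation}
The following symbols are used throughout.
\medskip

\begin{tabular}{l|l}
$\M$, $\HH$ & motivic and topological mod-$p$ Eilenberg--Mac Lane spectra\\
$\AAA_\star$, $\AAA^{\tp}_*$ & $\pi_\star(\M\wedge\M)$, $\pi_*(\HH\wedge\HH)$\\
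$(n,w)$ & degree and weight; parity and signs refer to $n$\\
$\Gamma$, $\Lambda$ & divided power and exterior algebras over $\FF_p$\\
$\gamma_n$ & $n$th divided power, zero for $n<0$\\
$1_S$, $\delta_i$ & indicator functions of $S\subset\NN$ and of $\{i\}$\\
$\doteq$ & equality up to a factor in $\FF_p^\times$\\
torsion & annihilated by a power of $\tau$
\end{tabular}

\section{Motivic Hochschild homology}\label{sec:prelim}

\subsection{Comparison of dual Steenrod algebras}

By Suslin's theorem \cite[Corollary 4.3]{Su}, $\pi_\star\M=\FF_p[\tau]$. By \cite[\S12]{Vo} and \cite[Theorem 1.1, \S5]{HKO}, the left $\M$-module $\M\wedge\M$ is a wedge of bigraded suspensions of $\M$, and
\begin{equation}\label{eq:A}
\AAA_\star=
\begin{cases}
\FF_2[\tau,\xi_{i+1},\tau_i]_{i\ge0}/(\tau_i^2-\tau\xi_{i+1}) & p=2,\\
\FF_p[\tau,\xi_{i+1}]_{i\ge0}\otimes\Lambda(\tau_i)_{i\ge0} & p\ne2,
\end{cases}
\end{equation}
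with $|\xi_i|=(2p^i-2,p^i-1)$ and $|\tau_i|=(2p^i-1,p^i-1)$. The left and right units agree on $\tau$.

The generators are defined by the coaction on the cohomology of the geometric classifying space $B\boldsymbol\mu_p$ of the $p$th roots of unity \cite[\S\S6, 12]{Vo}. Let $u\in\M^{1,1}(B\boldsymbol\mu_p)=H^1_{\text{\'et}}(B\boldsymbol\mu_p;\boldsymbol\mu_p)$ be the class of the universal torsor, and let $v=\beta u$ be its Bockstein. Then, with $\xi_0=1$,
\begin{equation}\label{eq:coaction}
u_R=u_L+\sum_{i\ge0}\tau_i\,v_L^{p^i},\qquad v_R=\sum_{i\ge0}\xi_i\,v_L^{p^i}
\qquad\text{in }(\M\wedge\M)^\star(B\boldsymbol\mu_p),
\end{equation}
where the subscripts indicate the two units. The same formulas, for a generator $a\in H^1(BC_p;\FF_p)$ and $b=\beta a$, define Milnor's classes $\tau_i^{\tp},\xi_i^{\tp}\in\AAA^{\tp}_*$ \cite{Mi}. For $p=2$ this means that $\tau_i^{\tp}$ is the polynomial generator of degree $2^{i+1}-1$ and $\xi_{i+1}^{\tp}$ is its square.

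We regard spaces and spectra as constant motivic ones. The constant functor is symmetric monoidal, and its right adjoint $G$ satisfies $\pi_nGX=\pi_{n,0}X$. Hence $G\M\simeq\HH$, and the counit is a map of commutative ring spectra $\iota\colon\HH\to\M$. We write $\iota$ also for the maps it induces.

\begin{lemma}\label{lem:iota}
The map $\iota\colon\AAA_*^{\tp}\to\AAA_{*,0}$ satisfies $\iota\tau_i^{\tp}=\tau^{p^i-1}\tau_i$ and $\iota\xi_i^{\tp}=\tau^{p^i-1}\xi_i$.
\end{lemma}

\begin{proof}
A primitive $p$th root of unity gives a map $j\colon BC_p\to B\boldsymbol\mu_p$ that classifies a non-trivial torsor. So $j^*u$ is non-zero in $\M^{1,1}(BC_p)=\tau\cdot H^1(BC_p;\FF_p)$, and we may choose $a$ with $j^*u=\tau a$. As $\beta\tau=0$, we get $j^*v=\tau b$. Pulling back \eqref{eq:coaction} gives
\[
\tau a_R=\tau a_L+\sum_i\tau^{p^i}\tau_i\,b_L^{p^i},\qquad
\tau b_R=\sum_i\tau^{p^i}\xi_i\,b_L^{p^i}.
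\]
Each $G\Sigma^{0,w}(\M\wedge\M)$ is an $\HH$-module through the left unit. Therefore a class in $(\M\wedge\M)^\star(BC_p)$ is uniquely a series in the monomials $b_L^k$ and $a_Lb_L^k$ with coefficients in $\AAA_\star$. Compare coefficients with the image of Milnor's formulas under $\iota$, and cancel the non-zero-divisor $\tau$.
\end{proof}

Both \eqref{eq:A} and Lemma~\ref{lem:iota} remain valid if a generator and its topological counterpart are multiplied by the same element of $\FF_p^\times$. We call this \emph{rescaling} the generator.

\subsection{The Tor spectral sequence}\label{sec:ss}

The spectrum $\MHH(\FF_p)$ is the realization of the simplicial commutative ring spectrum
\[
[s]\mapsto\M^{\wedge(s+1)}=(\M\wedge\M)^{\wedge_{\M}s},
\]
which is the bar construction of the augmented $\M$-algebra $\M\wedge\M$. Its skeleta give a multiplicative spectral sequence $E^r\Rightarrow\MHH_\star(\FF_p)$. The differential $d^r$ lowers the filtration $s$ by $r$, lowers the total degree by $1$, and preserves the weight. Since $\M\wedge\M$ is a free $\M$-module, $E^1$ is the normalized bar complex of $\AAA_\star$ over $\FF_p[\tau]$, with the shuffle product. In each weight the spectral sequence lies in the first quadrant, so it converges, with a finite filtration in each bidegree.

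The same construction for $\HH$ gives $E^r_{\tp}\Rightarrow\THH_*(\FF_p)$, and $\iota$ induces a multiplicative map $E^r_{\tp}\to E^r$.

Filtration $0$ is $\FF_p[\tau]$, concentrated in degree $0$. So for $z\in\AAA_\star$ of positive degree, $[z]$ is a permanent cycle and determines a unique class $\sigma z\in\MHH_\star(\FF_p)$. The map $\sigma$ is $\FF_p[\tau]$-linear and kills products of elements of positive degree. The same holds in topology, and $\iota\sigma=\sigma\iota$. We put $\mu_i=\sigma\tau_i$, and use the same name for $[\tau_i]$.

The shuffle formula shows that there is an algebra map
\begin{equation}\label{eq:C}
C:=\FF_p[\tau]\otimes\bigotimes_{i\ge0}\Gamma(\mu_i)\otimes\Lambda(\lambda_{i+1})\longrightarrow E^1,
\qquad
\gamma_n\mu_i\mapsto[\underbrace{\tau_i|\cdots|\tau_i}_{n}],\quad\lambda_i\mapsto[\xi_i].
\end{equation}
Recall that Tor of a polynomial algebra is exterior, and Tor of an exterior algebra is a divided power algebra, on exactly these bar cycles. For odd $p$ this gives $E^2=C$, and likewise $E^2_{\tp}=\bigotimes_i\Gamma(\mu_i^{\tp})\otimes\Lambda(\lambda_{i+1}^{\tp})$. For $p=2$ it says that \eqref{eq:C} identifies $C/\tau$ with the homology of the complex $E^1/\tau$.

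\subsection{Two facts from topology}

\begin{lemma}\label{lem:toprel}
In $\THH_*(\FF_p)$ we have $(\sigma\tau_i^{\tp})^p\doteq\sigma\tau_{i+1}^{\tp}$, and for odd $p$ also $\sigma\xi_{i+1}^{\tp}=0$.
\end{lemma}

\begin{proof}
The map $S^1_+\wedge\HH\to S^1\otimes\HH$ induces $\sigma'\colon\AAA_*^{\tp}\to H_{*+1}(\THH(\FF_p);\FF_p)$. Up to sign, $\sigma$ is $\sigma'$ followed by the ring map induced by the action $\HH\wedge\THH(\FF_p)\to\THH(\FF_p)$. The map $\sigma'$ commutes with the Bockstein up to sign, and with the Dyer--Lashof operations \cite[Proposition 5.9]{AR}.

Let $Q$ be the operation that is the $p$th power in degree $2p^i$, namely $Q^{p^i}$ for odd $p$ and $Q^{2^{i+1}}$ for $p=2$. The conjugates $\bar\tau_i,\bar\xi_i$ of Milnor's classes satisfy Steinberger's formulas $Q\bar\tau_i\doteq\bar\tau_{i+1}$ and, for odd $p$, $\beta Q\bar\tau_i\doteq\bar\xi_{i+1}$ \cite[III.2.2, III.2.3]{BMMS}. Thus
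\[
\sigma'\bar\tau_{i+1}\doteq(\sigma'\bar\tau_i)^p,\qquad
\sigma'\bar\xi_{i+1}\doteq\beta\bigl((\sigma'\bar\tau_i)^p\bigr)=0 .
\]
The lemma follows because conjugation is $-1$ modulo decomposables.
\end{proof}

Rescale $\tau_1,\tau_2,\dots$ in turn so that the first relation becomes an equality. The next proof is the usual coalgebra argument; compare \cite{Hu,Au} and \cite[Lemma 3.1]{DHOO}.

\begin{lemma}\label{lem:topdiff}
Let $p$ be odd. Then $E^{p-1}_{\tp}=E^2_{\tp}$, and there are $\kappa_i\in\FF_p^\times$ such that
\[
d^{p-1}\gamma_n\mu_i^{\tp}=\kappa_i\,\lambda_{i+1}^{\tp}\,\gamma_{n-p}\mu_i^{\tp}\qquad\text{for all }n.
\]
\end{lemma}

\begin{proof}
We drop the decoration ``top''. An augmented associative $\HH$-algebra is modelled by an augmented differential graded $\FF_p$-algebra \cite{Sh}, whose bar complex is a filtered coalgebra under deconcatenation. So the differentials are coderivations as well as derivations. In the Hopf algebra $E^2$ the coproduct of $\gamma_n\mu_i$ is $\sum_j\gamma_j\mu_i\otimes\gamma_{n-j}\mu_i$, and the primitives are the elements of filtration $1$.

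Suppose that $2\le r\le p-1$ and $E^r=E^2$. For $n<p$ the class $\gamma_n\mu_i=\mu_i^n/n!$ is a permanent cycle. Hence $d^r\gamma_p\mu_i$ is primitive, of filtration $p-r$ and degree $2p^{i+1}-1$. It therefore equals $\kappa_i\lambda_{i+1}$ for a scalar $\kappa_i$, which is zero if $r<p-1$. Put $z_n=d^r\gamma_n\mu_i-\kappa_i\lambda_{i+1}\gamma_{n-p}\mu_i$. This vanishes for $n\le p$, and its coproduct is
\[
\sum_j\bigl(z_j\otimes\gamma_{n-j}\mu_i+\gamma_{n-j}\mu_i\otimes z_j\bigr).
\]
By induction on $n>p$, the element $z_n$ is a primitive of filtration $n-r>1$, and so is zero. Thus $d^r=0$ for $r<p-1$, and $d^{p-1}$ has the stated form for some $\kappa_i\in\FF_p$.

Suppose that $i$ is the least index with $\kappa_i=0$. For $k<i$ the factor $\Gamma(\mu_k)\otimes\Lambda(\lambda_{k+1})$ has homology $\FF_p[\mu_k]/(\mu_k^p)$. By the K\"unneth formula, $\lambda_{i+1}$ is non-zero in $E^p$, and in total degree $2p^{i+1}$ this page is spanned by $\gamma_p\mu_i$ and by products of the permanent cycles $\mu_k$. Since $\gamma_p\mu_i$ has filtration $p$, no $d^r$ with $r\ge p$ can hit $\lambda_{i+1}$. This contradicts $\sigma\xi_{i+1}=0$.
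\end{proof}

Rescale the $\xi_{i+1}$ so that every $\kappa_i$ is $1$.

\subsection{A de Rham complex}\label{sec:derham}

Let $\Omega^0=\bigotimes_{i\ge0}\Gamma(y_i)$, with its basis of monomials $y^{[f]}=\prod_i\gamma_{f(i)}y_i$. The divided power de Rham complex is the differential graded algebra
\[
\Omega=\Omega^0\otimes\Lambda(dy_0,dy_1,\dots),\qquad d\gamma_ny_i=\gamma_{n-1}y_i\cdot dy_i .
\]
Write $dy_S$ for the product of the $dy_i$, $i\in S$, in increasing order. The forms
\[
\chi_{S,f}=y^{[f-1_S]}\,dy_S\qquad(f\text{ of finite support},\ S\subset\supp f)
\]
are a basis of $\Omega$. The rest of this subsection is the algebra of \cite[\S2.5]{DHOO}, with signs.

\begin{defn}\label{def:eps}
If $S\subset\supp f$ and $T\subset\supp g$ are disjoint, put
\[
K_{S,T,f,g}=\prod_i\binom{f(i)+g(i)-1_{S\cup T}(i)}{f(i)-1_S(i)},
\quad\text{so that}\quad
y^{[f-1_S]}y^{[g-1_T]}=K_{S,T,f,g}\,y^{[f+g-1_{S\cup T}]}.
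\]
In all other cases put $K_{S,T,f,g}=0$. For admissible $(S,f)$ and $(T,g)$, let $m=\min\supp(f+g)$. For $u\notin S\cup T\cup\{m\}$ define
\[
\epsilon_u=\sgn(S,u,T)\,\bigl(K_{S\cup\{m\},T\cup\{u\},f,g}-K_{S\cup\{u\},T\cup\{m\},f,g}\bigr),
\]
where $\sgn(S,u,T)\in\{0,\pm1\}$ is determined by $dy_S\,dy_u\,dy_T=\sgn(S,u,T)\,dy_{S\cup T\cup\{u\}}$.
\end{defn}

\begin{lemma}\label{lem:poincare}
We have $\ker d=\FF_p\oplus d\Omega$. The $d\chi_{S,f}$ with $(S,f)$ admissible form a basis of $d\Omega$, and with $u$ ranging as in Theorem~\ref{thm:main},
\begin{equation}\label{eq:product}
d\chi_{S,f}\cdot d\chi_{T,g}=\sum_u\epsilon_u\,d\chi_{S\cup T\cup\{u\},f+g}.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $f$ the $\chi_{S,f}$ span a subcomplex $\Omega_f$, and $\Omega$ is the direct sum of these. The summand for $f=0$ is $\FF_p$. Let $f\ne0$ and $m=\min\supp f$. If $m\notin S$, then
\[
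d\chi_{S,f}=\chi_{S\cup\{m\},f}+(\text{terms without }dy_m),
\]
so these forms are linearly independent. Given a closed form $\omega\in\Omega_f$, let $e_S$ be its coefficient at $\chi_{S\cup\{m\},f}$. Then $\omega-\sum_{S\not\ni m}e_S\,d\chi_{S,f}$ is a closed combination of the $\chi_{S,f}$ with $m\notin S$, and so vanishes by the independence just noted. This proves the first two claims. It also shows that a closed form is expanded in the basis by reading off its terms with $dy_m$.

Apply this to $d\chi_{S,f}\cdot d\chi_{T,g}\in\Omega_{f+g}$. Now $m=\min\supp(f+g)$, and $m\notin S\cup T$ by admissibility. The terms with $dy_m$ are
\[
\sum_u y^{[f+g-1_{S\cup T\cup\{m,u\}}]}
\bigl(K_{S\cup\{m\},T\cup\{u\},f,g}\,dy_m\,dy_S\,dy_u\,dy_T
+K_{S\cup\{u\},T\cup\{m\},f,g}\,dy_u\,dy_S\,dy_m\,dy_T\bigr).
\]
Interchanging $dy_u$ and $dy_m$ in the second summand gives \eqref{eq:product}.
\end{proof}

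\begin{remark}\label{rem:signs}
In \cite[Definition 2.12]{DHOO}, $\epsilon_u$ is the plain sum of the two numbers $K$, with the subscripts $f,g$ printed as $f+g$. This agrees with Definition~\ref{def:eps} for $p=2$. For odd $p$ the signs cannot be left out. Without them, the anticommuting classes $\x_{\emptyset,\delta_0}$ and $\x_{\emptyset,\delta_1}$ would have the same non-zero product $\x_{\{1\},\delta_0+\delta_1}$ in both orders.
\end{remark}

\section{The calculation over algebraically closed fields}\label{sec:calc}

\subsection{The $E^p$ page}

Put $P=\FF_p[\tau,\mu_i]_{i\ge0}/(\mu_i^p)$. By Lucas' theorem, $\binom{pm+pn}{pm}\equiv\binom{m+n}{m}$ and $\binom{pn+k}{k}\equiv1$ modulo $p$ for $0\le k<p$. Hence there is an algebra isomorphism
\[
P\otimes\Omega\cong C,\qquad\gamma_ny_i\mapsto\gamma_{pn}\mu_i,\quad dy_i\mapsto\lambda_{i+1}.
\]
Under it, the $P$-linear extension of $d$ sends $\gamma_n\mu_i$ to $\lambda_{i+1}\gamma_{n-p}\mu_i$. The class $y_i$ has bidegree $p(2p^i,p^i-1)$, and $d$ has bidegree $(-1,p-1)$. So $d\chi_{S,f}$ has the bidegree assigned to $\x_{S,f}$ in Theorem~\ref{thm:main}.

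\begin{proposition}\label{prop:Ep}
As an algebra, $E^p$ is the homology of $(P\otimes\Omega,\tau^{p-1}d)$, which is
\[
P\oplus\bigl(P/\tau^{p-1}\otimes d\Omega\bigr).
\]
It has the $\FF_p$-basis
\begin{equation}\label{eq:basis}
\tau^k\mu^I\quad(k\ge0),\qquad\quad\tau^k\mu^I\,d\chi_{S,f}\quad(0\le k<p-1,\ (S,f)\text{ admissible}),
\end{equation}
where $\mu^I$ runs over the monomials in the $\mu_i$ with all exponents less than $p$.
\end{proposition}

\begin{proof}
Let $p$ be odd. By Lemma~\ref{lem:iota},
\[
\iota(\gamma_n\mu_i^{\tp})=\tau^{n(p^i-1)}\,\gamma_n\mu_i,\qquad
\iota(\lambda_{i+1}^{\tp}\gamma_{n-p}\mu_i^{\tp})=\tau^{n(p^i-1)}\cdot\tau^{p-1}\lambda_{i+1}\gamma_{n-p}\mu_i .
\]
The differentials are $\tau$-linear and $E^2=C$ is torsion free. So Lemma~\ref{lem:topdiff} gives, page by page, $d^r=0$ for $2\le r<p-1$ and $d^{p-1}=\tau^{p-1}d$.

Let $p=2$; here the claim is an instance of Tate's calculation for complete intersections \cite{Ta}. The relation $\tau_i^2=\tau\xi_{i+1}$ gives $d^1\gamma_n\mu_i=\tau\lambda_{i+1}\gamma_{n-2}\mu_i$ in the bar complex. Thus \eqref{eq:C} is a map $(C,\tau d)\to(E^1,d^1)$ of complexes of free $\FF_2[\tau]$-modules. It is a quasi-isomorphism modulo $\tau$, so $\tau$ acts bijectively on the homology of its cone. In each degree that homology is bounded above in weight, so it is zero.

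The homology and the basis are now read off from Lemma~\ref{lem:poincare}, as $P$ is torsion free.
\end{proof}

\subsection{Chow degree and collapse}

Following \cite[\S3.2]{DHOO}, define the \emph{Chow degree} of an element of $E^r$ with filtration $s$, total degree $n$ and weight $w$ to be
\[
c=2s+2w-n .
\]
It is additive under products, and $d^r$ lowers it by $2r-1$. We have $c(\tau)=-2$, $c(\gamma_n\mu_i)=0$ and $c(\lambda_i)=1$. In particular, a $k$-form has Chow degree $k$.

A class in $\MHH_{n,w}(\FF_p)$ has \emph{Chow degree at most $e$} if it lies in filtration $s$ for some $s$ with $2s+2w-n\le e$. These bounds add under products. A class in filtration $s$ \emph{represents} its image, possibly zero, in the $s$th column of $E^\infty$. Lowering the filtration by one lowers $c$ by two, so a class that represents zero in Chow degree $e$ has Chow degree at most $e-2$.

\begin{lemma}\label{lem:key}
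We have $E^p=E^\infty$. Moreover, let $z$ be a homogeneous element of $E^p$ or of $\MHH_\star(\FF_p)$, with weight divisible by $p-1$ and Chow degree at most $0$. If $z$ is torsion or has odd degree, then $z=0$.
\end{lemma}

\begin{proof}
First let $z\in E^p$. The weights of the $\mu_i$ and of all forms are divisible by $p-1$. So if a basis element $\tau^k\mu^I d\chi_{S,f}$ in \eqref{eq:basis} has weight divisible by $p-1$, then $k=0$ and its Chow degree is $|S|+1>0$. Therefore $z$ lies in $P$, which is torsion free and concentrated in even degrees.

Since $d(a\,dy_S)=da\cdot dy_S$, the algebra $E^p$ is generated by the permanent cycles $\tau$ and $\mu_i$ together with the one-forms $da$, for monomials $a\in\Omega^0$. Suppose that $r\ge p$ and $E^r=E^p$. Then $d^r(da)$ is torsion because $da$ is. It has weight divisible by $p-1$ and Chow degree $2-2r<0$, so it is zero. Thus $d^r=0$, and by induction $E^p=E^\infty$.

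Finally, a non-zero $z\in\MHH_\star(\FF_p)$ of Chow degree at most $0$ represents a non-zero element of $E^\infty$ of Chow degree at most $0$. That element is torsion, or odd, whenever $z$ is, so the first case applies.
\end{proof}

\subsection{Multiplicative extensions}

All classes to which we now apply Lemma~\ref{lem:key} have weight divisible by $p-1$.

For each monomial $a\ne1$ in $\Omega^0$, choose a class $\lift a\in\MHH_\star(\FF_p)$ that represents $da$. Put $\lift1=0$ and extend linearly to $\Omega^0$.

\begin{lemma}\label{lem:relations}
The following hold in $\MHH_\star(\FF_p)$.
\begin{enumerate}
\item[(i)] $\mu_i^p=\tau^{p-1}\mu_{i+1}$.
\item[(ii)] $\tau^{p-1}\lift a=0$ for all $a\in\Omega^0$.
\item[(iii)] If $a_k,b_k\in\Omega^0$ and $\sum_kda_k\,db_k=0$, then $\sum_k\lift{a_k}\lift{b_k}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we verify the hypotheses of Lemma~\ref{lem:key}.

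(i) The difference of the two sides has Chow degree at most $0$. Applying $\iota$ to the first relation of Lemma~\ref{lem:toprel} gives $(\tau^{p^i-1}\mu_i)^p=\tau^{p^{i+1}-1}\mu_{i+1}$, so the difference is killed by $\tau^{p^{i+1}-p}$.

(ii) For a monomial $a$, this class has odd degree and Chow degree at most $1-2(p-1)<0$.

(iii) Expanding in monomials and separating bidegrees, we may assume that the sum is homogeneous. It represents zero in Chow degree $2$, so it has Chow degree at most $0$. It is torsion by (ii).
\end{proof}

By (iii), the classes $\lift{y_i}$ anticommute and have square zero. We may therefore extend $\lift{-}$ to a linear map $\Omega\to\MHH_\star(\FF_p)$ by
\begin{equation}\label{eq:extend}
\lift{a\,dy_{i_1}\cdots dy_{i_k}}=\lift a\lift{y_{i_1}}\cdots\lift{y_{i_k}}\qquad(a\in\Omega^0).
\end{equation}

\begin{lemma}\label{lem:products}
For all $\omega,\eta\in\Omega$ we have $\lift\omega\lift\eta=\lift{\omega\,d\eta}$. If $\omega$ is closed, then $\lift\omega=0$.
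\end{lemma}

\begin{proof}
Let $a,b\in\Omega^0$ and write $a\,db=\sum_ia_i\,dy_i$ with $a_i\in\Omega^0$. Applying $d$ gives $da\,db=\sum_ida_i\,dy_i$. By Lemma~\ref{lem:relations}(iii),
\[
\lift a\lift b=\sum_i\lift{a_i}\lift{y_i}=\lift{a\,db}.
\]
Now take $\omega=a\,dy_S$ and $\eta=b\,dy_T$, and let $\ell_S$ be the ordered product of the $\lift{y_i}$, $i\in S$. Since $\lift b$ is odd,
\[
\lift\omega\lift\eta=(-1)^{|S|}\lift a\lift b\,\ell_S\ell_T=(-1)^{|S|}\lift{a\,db\,dy_S\,dy_T}=\lift{\omega\,d\eta}.
\]
In particular $\lift{d\eta}=\lift1\lift\eta=0$. So $\lift{-}$ vanishes on $\FF_p\oplus d\Omega=\ker d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:gens}]
For admissible $(S,f)$ put $\x_{S,f}=\lift{\chi_{S,f}}$. By \eqref{eq:extend},
\begin{equation}\label{eq:x}
\x_{S,f}=\x_{\emptyset,f-1_S}\prod_{i\in S}\x_{\emptyset,\delta_i},
\end{equation}
with the product in increasing order. This class represents $dy^{[f-1_S]}\,dy_S=d\chi_{S,f}$, and so has the stated bidegree. The first two families of relations hold by Lemma~\ref{lem:relations}(i) and (ii). By \eqref{eq:product}, the form
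\[
\chi_{S,f}\,d\chi_{T,g}-\sum_u\epsilon_u\,\chi_{S\cup T\cup\{u\},f+g}
\]
is closed, so Lemma~\ref{lem:products} gives the third family. We obtain an algebra map
\[
\FF_p[\tau,\mu_i,\x_{S,f}]/\mathcal I\longrightarrow\MHH_\star(\FF_p).
\]

In the source, the third relation reduces every monomial to a sum of monomials with at most one factor $\x_{S,f}$. The first relation brings all exponents of the $\mu_i$ below $p$; this process ends because each use lowers the number of factors $\mu_i$. With the second relation, we see that the source is spanned by the monomials
\[
\tau^k\mu^I\quad(k\ge0),\qquad\quad\tau^k\mu^I\,\x_{S,f}\quad(0\le k<p-1).
\]
Their images represent the basis \eqref{eq:basis} of $E^\infty$. As the filtration is finite in each bidegree, these images form a basis of $\MHH_\star(\FF_p)$. Hence the map is an isomorphism. The corollary follows from \eqref{eq:x}.
\end{proof}

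\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{AR} V.~Angeltveit and J.~Rognes. Hopf algebra structure on topological Hochschild homology. \emph{Algebr. Geom. Topol.} 5 (2005), 1223--1290.

\bibitem{Au} C.~Ausoni. Topological Hochschild homology of connective complex $K$-theory. \emph{Amer. J. Math.} 127 (2005), 1261--1313.

\bibitem{BBDO} T.~Bachmann, R.~Burklund, B.~I.~Dundas and P.~A.~{\O}stv{\ae}r. Motivic Hochschild homology of mod 2 motivic cohomology over algebraically closed fields. arXiv:2607.01862, 2026.

\bibitem{Bo} M.~B\"okstedt. The topological Hochschild homology of $\mathbb Z$ and $\mathbb Z/p$. Preprint, Universit\"at Bielefeld, 1985.

\bibitem{BJ} P.~Brosnan and R.~Joshua. Comparison of motivic and simplicial operations in mod-$l$-motivic and \'etale cohomology. \emph{Contemp. Math.} 648, Amer. Math. Soc., 2015.

\bibitem{BMMS} R.~R.~Bruner, J.~P.~May, J.~E.~McClure and M.~Steinberger. \emph{$H_\infty$ ring spectra and their applications}. Lecture Notes in Math. 1176, Springer, 1986.

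\bibitem{DHOO} B.~I.~Dundas, M.~A.~Hill, K.~Ormsby and P.~A.~{\O}stv{\ae}r. Hochschild homology of mod-$p$ motivic cohomology over algebraically closed fields. \emph{Commun. Amer. Math. Soc.} 4 (2024). All references here are to arXiv:2204.00441, version of April 2022.

\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r. The motivic Steenrod algebra in positive characteristic. \emph{J. Eur. Math. Soc.} 19 (2017), 3813--3849.

\bibitem{Hu} T.~J.~Hunter. On the homology spectral sequence for topological Hochschild homology. \emph{Trans. Amer. Math. Soc.} 348 (1996), 3941--3953.

\bibitem{Mi} J.~Milnor. The Steenrod algebra and its dual. \emph{Ann. of Math.} 67 (1958), 150--171.

\bibitem{Mo1} F.~E.~Mocchetti. A motivic Greenlees spectral sequence towards motivic Hochschild homology. arXiv:2408.00338, 2024.

\bibitem{Mo2} F.~E.~Mocchetti. Modulo $\tau^{p-1}$ motivic Hochschild homology of modulo $p$ motivic cohomology. arXiv:2409.18540, 2024.

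\bibitem{Sh} B.~Shipley. $H\mathbb Z$-algebra spectra are differential graded algebras. \emph{Amer. J. Math.} 129 (2007), 351--379.

\bibitem{Su} A.~Suslin. Higher Chow groups and etale cohomology. In \emph{Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 239--254.

\bibitem{Ta} J.~Tate. Homology of Noetherian rings and local rings. \emph{Illinois J. Math.} 1 (1957), 14--27.

\bibitem{Vo} V.~Voevodsky. Reduced power operations in motivic cohomology. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 1--57.

\end{thebibliography}
\end{footnotesize}

\end{document}
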